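\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.13in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ov}{\operatorname{ov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy
\title{Asymptotically tight bounds on the rate\\of linear $k$-hash codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear codes in $\F_q^n$ in which any $k$ codewords are pairwise distinct in more than $\delta n$ coordinates. We show that their largest asymptotic rate $R$ satisfies
$(k-1)R=(1-\delta)(1-2\log_q k)^+ +O(\log\log q/\log q)$, uniformly in $\delta$ and in $3\le k\le q$. Random coding is thus asymptotically optimal when $k\to\infty$ and $q\ge k^{2+\epsilon}$. For $q=k=3$ we lower the upper bound on the rate from $0.2198$ to $0.2078$. We also improve the bounds of Della Fiore and Dalai for every $k\geq4$, and for $k=3$ over every non-prime field.
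\end{abstract}

\section{Introduction}

Let $q\geq3$ be a prime power and let $C\subseteq\F_q^n$ be a linear code of dimension $m$ and rate $m/n$. For $2\le k\le q$, the \emph{$k$-hash distance} $d_k$ of $C$ is the minimum, over all sets of $k$ codewords, of the number of coordinates in which these words are pairwise distinct~\cite{bassalygo}. In particular, $d_2$ is the minimum Hamming distance. We call $C$ a \emph{$k$-hash code} if $d_k\ge1$. For $0\le\delta<1$, let $R_k(q,\delta)$ be the limit superior, as $n\to\infty$, of the largest rate of a linear code with $d_k>\delta n$, and put $R_k(q)=R_k(q,0)$. We write $x^+=\max(x,0)$, $a^{\underline b}=a(a-1)\cdots(a-b+1)$, and $H_q$ for the $q$-ary entropy function.

The study of the rate of hash codes, linear or not, goes back to Fredman and Koml\'os~\cite{fk} and to K\"orner and Marton~\cite{km}. When $q$ is large compared with $k$, random coding and a bound of Blackburn and Wild~\cite{bw} (see also~\cite{bassalygo}) give
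\begin{equation}\label{eq:classical}
1-\log_q\binom k2\le (k-1)R_k(q)\le1\,.
\end{equation}
For linear codes, Della Fiore and Dalai~\cite[Lemma~3]{dd} proved the recursion
\begin{equation}\label{eq:ddrec}
d_{s+1}\le\left(\frac{q-s}{q-1}\,d_s-m+s\right)^+ .
\end{equation}
Their main theorem \cite[Th.~3]{dd} iterates~\eqref{eq:ddrec} to relate $d_k$ to $d_2$. Together with the Plotkin bound, it yields
\begin{equation}\label{eq:dd}
R_k(q)\le\left(1+\frac q{q-1}\sum_{i=1}^{k-2}\frac{(q-1)^i}{(q-2)^{\underline i}}\right)^{-1}.
\end{equation}
If $k\to\infty$ and $q=k^{\alpha+o(1)}$ with $\alpha>2$, the right hand side is still $(1+o(1))/k$. A factor $1-2/\alpha$ therefore separates the lower and upper bounds.

For $q=k=3$, the \emph{trifference} problem, Pohoata and Zakharov~\cite{pz} proved $R_3(3)<1/4$. Bishnoi, D'haeseleer, Gijswijt and Potukuchi~\cite{bdgp} then showed that
\begin{equation}\label{eq:triff}
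0.1337\le R_3(3)\le0.2198\,,
\end{equation}
and a shorter proof of the upper bound was given in~\cite{dd}. For unrestricted trifferent codes, both classical bounds on the rate have recently been improved, see~\cite{gdld,sg} and the references therein. To our knowledge, the upper bound in~\eqref{eq:triff} has remained the best one for linear codes.

In this paper we close the gap for large $k$. Our main result, Theorem~\ref{th:main}, is that
\begin{equation}\label{eq:intro}
(k-1)R_k(q,\delta)=(1-\delta)(1-2\log_qk)^++O\!\left(\frac{\log\log q}{\log q}\right)
\end{equation}
for all $3\le k\le q$ and all $\delta$, with an absolute implied constant. Since~\eqref{eq:intro} says nothing new when $k$ is small, we treat that range by two other arguments. The first bounds the ratio between the minimum and the maximum weight of a linear code, and gives $R_3(3)<0.2078$. The second sharpens~\eqref{eq:ddrec}. It shows, in particular, that $1/(k-1)-R_k(q)$ has order exactly $1/\log q$ when $k$ and the characteristic are fixed, where~\eqref{eq:dd} only gives a gap of order $1/q$.

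Section~\ref{sec:ternary} deals with $q=k=3$ and Section~\ref{sec:general} with the general case. Section~\ref{sec:open} lists what remains open. Throughout, $V$ is the space of linear functionals on $C$, and $g_i\in V$ is the functional $x\mapsto x_i$. The $g_i$ span $V$.

\section{The case $q=k=3$}\label{sec:ternary}

The upper bound in~\eqref{eq:triff} combines a lower bound on the weights of a trifferent code with the linear programming bound~\cite{aaltonen}. The weights are also bounded from above. Both restrictions are known, and they were used together in~\cite{abnr} through a variance inequality.

\begin{lemma}\label{lem:weights}
If $C\subseteq\F_3^n$ has dimension $m\ge2$ and $d_3\ge1$, every nonzero $x\in C$ satisfies
$$2(m+d_3-2)\le\wt(x)\le n-m-d_3+2\,.$$
\end{lemma}
\begin{IEEEproof}
The first inequality is~\eqref{eq:ddrec} with $s=2$. Suppose that $x$ has $z$ zeros. The codewords vanishing on $\min(z,m-2)$ chosen zeros of $x$ form a space of dimension at least $2$, which contains a word $y\notin\langle x\rangle$. The words $x,y,-y$ are pairwise distinct only where $x_i=0$ and $y_i\ne0$. Hence $1\le d_3\le z-\min(z,m-2)$, which gives $z\ge m-2+d_3$.
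\end{IEEEproof}

To use both ends at once, we bound the ratio between the smallest and the largest nonzero weight, $w_{\min}$ and $w_{\max}$. For $0<\tau<1-1/q$, let
$$\rho_q(\tau)=\left(\frac{\sqrt{(q-1)(1-\tau)}-\sqrt\tau}{\sqrt{(q-1)(1-\tau)}+\sqrt\tau}\right)^2 .$$

\begin{theorem}\label{th:ratio}
Fix $q$, $\tau$ and $R>H_q(\tau)$. As $n\to\infty$, linear codes in $\F_q^n$ of rate at least $R$ satisfy
$$w_{\min}/w_{\max}\le\rho_q(\tau)+o(1)\,.$$
\end{theorem}

We view the weights as Laplace eigenvalues of a Cayley graph, as in~\cite{ft,ns}; the ratio of the extreme nonzero eigenvalues is a classical tool for bounding distances in graphs~\cite{cfm}. Our first test function is the square root of a noise distribution, which corresponds to the pure-state channel of~\cite{ag}. The second is obtained from it by adding a phase.

\begin{IEEEproof}
Let $\chi$ be a nontrivial additive character of $\F_q$. For $\psi:V\to\mathbb C$ and $x\in C$, put $\hat\psi(x)=q^{-m/2}\sum_{v}\psi(v)\chi(v(x))$. By Parseval's identity,
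\begin{equation}\label{eq:energy}
\mathcal E(\psi):=\frac1{2q}\sum_{i=1}^n\sum_{c\in\F_q}\sum_{v\in V}|\psi(v+cg_i)-\psi(v)|^2=\sum_{x\in C}\wt(x)\,|\hat\psi(x)|^2 .
\end{equation}
Let $e_1,\dots,e_n\in\F_q$ be independent, each equal to $0$ with probability $1-\tau$ and otherwise uniform on $\F_q^*$. Let $p$ be the distribution of $\sum_ie_ig_i$, which is positive on $V$, and put $L=\ln\frac{(q-1)(1-\tau)}\tau$. Changing one entry of $e$ changes its probability by a factor at most $\exp(L)$, so
$$|\ln p(v+cg_i)-\ln p(v)|\le L\,.$$
Consider the two unit vectors
$$\phi=\sqrt p\,,\qquad\psi=\sqrt p\,\exp(\mathrm i\pi L^{-1}\ln p)\,.$$
For $v'=v+cg_i$, write $t=|\ln p(v')-\ln p(v)|\in[0,L]$ and $\mu=\sqrt{p(v)p(v')}$. Then
$$|\phi(v')-\phi(v)|^2=4\mu\sinh^2\frac t4\,,\qquad
|\psi(v')-\psi(v)|^2=4\mu\left(\sinh^2\frac t4+\sin^2\frac{\pi t}{2L}\right).$$
Concavity of $\sin$ and convexity of $\sinh$ give $\sin(\pi t/2L)\ge t/L\ge\sinh(t/4)/\sinh(L/4)$. Summing over all terms of~\eqref{eq:energy}, we get
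$$\mathcal E(\psi)\ge\coth^2(L/4)\,\mathcal E(\phi)=\mathcal E(\phi)/\rho_q(\tau)\,.$$

Now choose $\tau'\in(\tau,1-1/q)$ with $H_q(\tau')<R$, and let $D$ be the set of sums $\sum_i e_ig_i$ with $\wt(e)\le\tau'n$. We have $|D|\le q^{nH_q(\tau')}$ and $p(D)\to1$. By the Cauchy--Schwarz inequality,
$$\hat\phi(0)\le\sqrt{|D|/q^m}+\sqrt{1-p(D)}=o(1)\,.$$
So~\eqref{eq:energy} gives $\mathcal E(\phi)\ge(1-o(1))w_{\min}$. It also gives $\mathcal E(\psi)\le w_{\max}$, and the claim follows.
\end{IEEEproof}

\begin{theorem}\label{th:ternary}
For all $0\le\delta<1$ and $0<\tau<2/3$,
$$R_3(3,\delta)\le\max\left\{H_3(\tau),\ \frac{\rho_3(\tau)}{2+\rho_3(\tau)}-\delta\right\}.$$
In particular, $R_3(3)<0.2078$.
\end{theorem}
\begin{IEEEproof}
If $R=R_3(3,\delta)>H_3(\tau)$, then Lemma~\ref{lem:weights} and Theorem~\ref{th:ratio} give $2(R+\delta)\le\rho_3(\tau)(1-R-\delta)$, which is the first claim. For $\tau=0.04865$ we have $H_3(\tau)<0.20776$ and $\rho_3(\tau)<0.5246$. Finally, $0.5246/2.5246<0.2078$.
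\end{IEEEproof}

Long linear trifferent codes therefore have at most $1.2565^n$ words, compared with $1.2731^n$ in~\cite{bdgp,dd}. By the equivalence proved in~\cite{bdgp}, ternary minimal codes of large dimension $m$ have length at least $4.81m$, in place of $4.55m$. To obtain the same bound from the minimum distance alone, one would have to lower the ternary linear programming bound at relative distance $0.4156$ from about $0.255$ to $0.2078$.

\section{General case $q\ge k\ge3$}\label{sec:general}

\subsection{Fixed $k$}

Write $q=p^e$ with $p$ prime, and put $\kappa=e(p-1)\ge2$. We use a theorem of Olson~\cite{olson}: any sequence of more than $r(p-1)$ elements of $(\mathbb Z/p\mathbb Z)^r$ has a nonempty subsequence with sum zero.

\begin{lemma}\label{lem:step}
Let $2\le s<q$, $m'=m-s+1\ge1$ and $1\le t\le m'$. Then
\begin{align}
d_{s+1}&\le\left(d_s-\frac\kappa{\kappa-1}\,m'+1\right)^+,\label{eq:olson}\\
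d_{s+1}&\le\frac{q-s}{q(1-q^{-t})}\,(d_s-m'+t)^+ .\label{eq:average}
\end{align}
\end{lemma}
\begin{IEEEproof}
Take $s$ distinct codewords $0,x_1,\dots,x_{s-1}$ that are pairwise distinct exactly on a set $J$ of $d_s$ coordinates. Let $C'$ be a subcode of dimension $m'$ that meets their span only in $0$. We add a nonzero $y\in C'$ to these words.

For~\eqref{eq:olson}, it suffices to find, for any $I\subseteq J$ with $|I|<\kappa m'/(\kappa-1)$, such a $y$ with $y_i\in\{0,x_{1,i}\}$ for all $i\in I$. This is clear if restriction to $I$ is not injective on $C'$. Otherwise the additive group $\F_q^I/C'|_I$ is $(\mathbb Z/p\mathbb Z)^r$ with $r=e(|I|-m')$, and $|I|>r(p-1)$. Apply Olson's theorem to the classes of the $|I|$ vectors that have the single nonzero entry $x_{1,i}$ in position $i\in I$. A nonempty subfamily sums to an element of $C'|_I$, and this gives $y$.

For~\eqref{eq:average}, choose $y$ uniformly among the nonzero words of $C'$ that vanish on $\min(d_s,m'-t)$ given coordinates of $J$. Together with $0$, these words form a space of dimension at least $t$. So $y_i$ takes any given nonzero value with probability at most $1/(q(1-q^{-t}))$. In each remaining coordinate of $J$, only $q-s$ values keep the words pairwise distinct, and we take expectations.
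\end{IEEEproof}

Iterating~\eqref{eq:olson} and applying the Plotkin bound $d_2/n\le\frac{q-1}q(1-m/n)+o(1)$ gives the first statement below. The second follows from the first and~\eqref{eq:classical}.

\begin{corollary}\label{cor:olson}
We have
$$R_k(q)\le\left(1+\frac q{q-1}\cdot\frac{(k-2)\kappa}{\kappa-1}\right)^{-1}.$$
For fixed $k\ge3$ and $p$, and $q=p^e\to\infty$, we have $\frac1{k-1}-R_k(q)=\Theta(1/\log q)$.
\end{corollary}

For $k=3$ this is stronger than~\eqref{eq:dd} whenever $e\ge2$, because then $\kappa<q-1$. Table~\ref{tab} gives some values.

For $k\ge4$, inequality~\eqref{eq:average} gives an improvement over every field. Consider $k$-hash codes with $m/n\to R>0$ and $d_s/n\to\delta_s$. By~\eqref{eq:ddrec} we have $\delta_3\ge\frac{q-1}{q-3}R>R$. At $s=2$, inequality~\eqref{eq:ddrec} reads $\delta_2\ge\frac{q-1}{q-2}(\delta_3+R)$, while~\eqref{eq:average} with $t=\lceil\log_qn\rceil$ reads $\delta_2\ge R+\frac q{q-2}\delta_3$. The latter is larger by $(\delta_3-R)/(q-2)>0$. Using it in this step strictly improves the asymptotic form of \cite[Th.~3]{dd}.

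\begin{table}[t]
\caption{Upper bounds on $R_3(q)$, rounded upwards.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$q$ & 3 & 4 & 8 & 9 & 16 & 25 & 32 & 64\\\hline
Best in \cite[Table I]{dd} & 0.2198 & 0.3000 & 0.4080 & 0.4200 & 0.4628 & 0.4792 & 0.4839 & 0.4921\\
Theorem~\ref{th:ternary}, Corollary~\ref{cor:olson} & 0.2078 & 0.2728 & 0.3685 & 0.4000 & 0.4129 & 0.4566 & 0.4367 & 0.4507\\\hline
\end{tabular}
\end{table}

\subsection{Large $k$}

From now on, $\lambda$ is the smallest power of $2$ with $\lambda\ge\max(16,\log_2q)$.

\begin{theorem}\label{th:main}
For all $3\le k\le q$ and $0\le\delta<1$,
$$-\log_q2\ \le\ (k-1)R_k(q,\delta)-(1-\delta)(1-2\log_qk)^+\ \le\ 18\log_q\lambda\,.$$
\end{theorem}

\begin{corollary}
If $k\to\infty$ and $\log q/\log k\to\alpha\in[2,\infty]$, then $kR_k(q,\delta)\to(1-\delta)(1-2/\alpha)$.
\end{corollary}

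The lower bound is the usual random coding estimate, as in~\cite{bassalygo}. For the upper bound, say that a set of codewords \emph{covers} a coordinate if two distinct words of the set agree there. In a $k$-hash code, no set of at most $k$ words covers all coordinates.

By linear algebra, one new word can be made to agree with $0$ in any $m-1$ coordinates. If it may also choose where to agree, and with which of many fixed words, a count of the choices suggests that it can cover $\ell$ coordinates, where $(q/k^2)^\ell\approx q^m$. A gain from the choice of the agreement sets was exploited for list decoding in~\cite{agl}. Here the difficulty is that many new words must share the same fixed words and still cover nearly disjoint sets. The next lemma achieves this.

\begin{lemma}\label{lem:cover}
Let $h=\lambda^r$ with $r\ge2$ an integer, and let $t$ be an integer with $h/\lambda\le t\le h$ and $q^{1-t/h}\le h^2$. Let $a$ be a sufficiently large integer, depending only on $q,h,t$, and put
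$$m=at\,,\qquad\ell=ah\,.$$
For every linear code $C$ of dimension $m$ and every set $J$ of at least $(\lambda^5h+1)\ell$ coordinates, there is a nonempty $F\subseteq C$ such that $F\cup\{0\}$ covers at least $|F|\ell/(1+2/\lambda)$ coordinates of $J$.
\end{lemma}

In the proof we plant $h$ words, show that the fixed words do not reveal where the planted ones agree with them, and then resample $\lambda^2$ times. The comparison of two samples from a posterior distribution is taken from the proof of the spread lemma in~\cite{mnsz}. The fixed words are shared through a set system with small intersections, in the manner of~\cite{nw}.

\begin{IEEEproof}
Put $\varepsilon=1/(\lambda^5h)$, and note that $\ell\le\lambda m$ and $t\ge16$. ``With high probability'' means with probability tending to one as $a\to\infty$, uniformly in $C$ and $J$.

\emph{Step 1: Few coordinates lie in any subspace.}
If a nonzero codeword $x$ has $\ell$ zeros in $J$, we take $F=\{x\}$. So assume that each proper subspace of $V$ contains $g_i$ for fewer than $\ell$ indices $i\in J$.

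As long as some subspace of dimension at most $2a$ contains $g_i$ for more than $4\lambda a$ indices $i\in J$, delete those indices from $J$. The subspaces used in the first $\lceil t/4\rceil$ rounds have a proper sum, since $2a\lceil t/4\rceil<m$. That many rounds would delete more than $\lambda at\ge\ell$ indices, which is impossible. So the process stops earlier, having deleted fewer than $\ell$ indices. Now $|J|\ge\ell/\varepsilon$, and for $i$ uniform in $J$ and any subspace $U\subseteq V$,
\begin{equation}\label{eq:closure}
\Pr[g_i\in U]\le\varepsilon\ \text{ if }U\ne V,\qquad
\Pr[g_i\in U]\le4\lambda^{-4}h^{-2}\ \text{ if }\dim U\le2a\,.
\end{equation}

\emph{Step 2: Patterns.}
Let $P=\F_\lambda^{r+1}$, and let $\Hc$ be the union of $h/\lambda$ parallel classes of affine hyperplanes of $P$. Then $|P|=\lambda h$, and $\Hc$ has $h$ members, each of size $h$. Every point lies in $h/\lambda\le t$ members, and two distinct members share at most $h/\lambda\le t$ points.

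A \emph{flag} is a pair $(H,j)$ with $j\in H\in\Hc$. A \emph{pattern} $A$ assigns a list $A_{H,j}\in J^a$ to each flag. It has $h\ell$ entries, of which $\ell$ belong to each part $A_H=(A_{H,j})_{j\in H}$. Let $S_{H,j}$ be the span of the $g_i$ with $i$ in $A_{H,j}$. We call $A$ \emph{regular} if
\begin{itemize}
\item[(i)] for any $b\le t$ flags, the kernel of the sum map $\bigoplus S_{H,j}\to V$, taken over these flags, has dimension at most $2\varepsilon ab$;
\item[(ii)] $A$ contains at least $(1-2\lambda^{-5})h\ell$ distinct coordinates.
\end{itemize}
A uniformly random pattern is regular with high probability. For (i), expose the $ab\le m$ entries one at a time. By~\eqref{eq:closure}, each $g_i$ lies in the span of the previous ones with conditional probability at most $\varepsilon$, and the number of such entries bounds the dimension of the kernel. For (ii), each entry repeats an earlier one with conditional probability at most $h\ell/|J|\le\lambda^{-5}$. Both counts are dominated by binomial variables, and the number of sets of flags does not depend on $a$.

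Define subspaces of $V^P$ by
$$K(A_H)=\Big\{w:\ w_j\in S_{H,j}\text{ for }j\in H,\ \ w_j=0\text{ for }j\notin H,\ \ \sum_jw_j=0\Big\},\qquad K(A)=\sum_{H\in\Hc}K(A_H)\,.$$
We pair $w\in V^P$ with a tuple of codewords $X\in C^P$ by $\sum_jw_j(X_j)$. If $X\perp K(A_H)$, then $\sum_jw_j\mapsto\sum_jw_j(X_j)$ is a well-defined functional on $\sum_{j\in H}S_{H,j}$. It extends to $V$, and so it is evaluation at some $y\in C$. This word satisfies
\begin{equation}\label{eq:witness}
y_i=(X_j)_i\quad\text{for all }j\in H\text{ and all }i\text{ in }A_{H,j}\,.
\end{equation}

For a subspace $K\subseteq V^P$, let $f_K(X)=|K|\,\mathbf 1[X\perp K]$. This is the density of the uniform distribution on $K^\perp$ with respect to the uniform distribution on $C^P$. Counting dimensions gives
\begin{equation}\label{eq:densities}
f_{K(A)}\le\prod_{H\in\Hc}f_{K(A_H)}\,,\qquad \E_{X\in K^\perp}f_{K'}(X)=|K\cap K'|\,.
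\end{equation}

\emph{Step 3: Different parts barely interact.}
Let $A$ be regular. For $Q\subseteq P$, let $K_Q$ consist of the elements of $K(A)$ supported on $Q$. We claim that
\begin{equation}\label{eq:local}
\dim K_Q\le\dim K(A_Q)+4\lambda^{-5}\ell\ \text{ if }Q\in\Hc,\qquad\dim K_Q\le4\lambda^{-5}\ell\ \text{ if }|Q|=2\,.
\end{equation}
The space $K_Q$ is the image, under summation, of the space of tuples $(w^H)\in\prod_HK(A_H)$ whose sum is supported on $Q$. For each $j\notin Q$, the vectors $w^H_j$ with $H\ni j$ sum to zero, and they belong to at most $t$ flags. There are $h^2$ flags in all. Hence, by (i), requiring $w_j^H=0$ for all $H$ and all $j\notin Q$ lowers the dimension of the space of tuples by at most $2\varepsilon ah^2$.

Each $w^H$ is then supported on $H\cap Q$, which has at most $t$ points when $H\ne Q$. By (i) again, requiring $w^H=0$ for all $H\ne Q$ lowers the dimension by at most $2\varepsilon ah^2$ more. What remains is $K(A_Q)$ in the first case and zero in the second. As $4\varepsilon ah^2=4\lambda^{-5}\ell$, this proves~\eqref{eq:local}.

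Now choose $A$ uniformly, and then $X$ uniformly in $K(A)^\perp$. The words $X_j$ are pairwise distinct with high probability. Indeed, $X_j=X_{j'}$ means that $X\perp D$, where $D$ is the $m$-dimensional space of all $w$ supported on $\{j,j'\}$ with $w_j=-w_{j'}$. For regular $A$, by~\eqref{eq:densities} and~\eqref{eq:local}, this event has probability $|D\cap K(A)|/q^m\le q^{4\lambda^{-5}\ell-m}=o(1)$.

\emph{Step 4: Two posterior samples are nearly disjoint.}
Fix a regular $A$ and $H\in\Hc$. Let $B$ be an independent uniform choice of the part indexed by $H$, with spans $S'_j$. Let $\ov(B)$ be the number of entries of $B$ that occur anywhere in $A$, and put
$$\Phi_H(A,X)=\E_B\big[f_{K(B)}(X)\,2^{\ov(B)}\big]\,.$$
Let $W_j=S_{H,j}\cap S'_j$ and $u=\sum_{j\in H}\dim W_j$. The space $K(B)\cap K(A_H)$ is the kernel of the sum map $\bigoplus_jW_j\to V$, so it has dimension $u-\dim\sum_jW_j$. Applying (i) to the $t$ points $j$ with the largest $\dim W_j$ gives $\dim\sum_jW_j\ge ut/h-2\varepsilon m$. Since $K(B)\cap K(A)\subseteq K_H$ and $K(A_H)\subseteq K_H$, we obtain from~\eqref{eq:local} that
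$$|K(B)\cap K(A)|\le q^{(1-t/h)u+6\lambda^{-5}\ell}\le h^{2u}\,2^{6\lambda^{-4}\ell}\,.$$

Expose the $\ell$ entries of $B$ one at a time. An entry $i$ of the list indexed by $j$ raises $u$ by at most one. It does so only if $g_i$ lies in the sum of $S_{H,j}$ and the current $S'_j$, a space of dimension at most $2a$. It raises $\ov(B)$ with probability at most $\lambda^{-5}$. By~\eqref{eq:closure}, each entry thus multiplies the expectation of $h^{2u}2^{\ov(B)}$ by at most
$$1+\lambda^{-5}+2h^2\cdot4\lambda^{-4}h^{-2}\le1+9\lambda^{-4}\le2^{13\lambda^{-4}}.$$
Using~\eqref{eq:densities}, we conclude that
\begin{equation}\label{eq:Phi}
\E[\Phi_H(A,X)\mid A]\le2^{19\lambda^{-4}\ell}\quad\text{for regular }A\,.
\end{equation}

The density of $X$ is $Z(X)=\E_{A'}f_{K(A')}(X)$, with $A'$ a uniform pattern. Therefore $\Pr[Z(X)<1/a]\le1/a$. By~\eqref{eq:Phi} and Markov's inequality, with high probability $A$ is regular, $Z(X)\ge1/a$, and $\Phi_H\le a2^{19\lambda^{-4}\ell}$ for all $H$.

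Let now $A'$ be a second pattern, drawn from the conditional distribution of $A$ given $X$, independently of $A$ given $X$. This distribution has density $f_{K(A')}(X)/Z(X)$ with respect to the uniform one. Put $\ov(A')=\sum_H\ov(A'_H)$. On the event just described, \eqref{eq:densities} gives
$$\E\big[2^{\ov(A')}\mid A,X\big]\le\frac1{Z(X)}\prod_{H\in\Hc}\Phi_H(A,X)\le a^{h+1}\,2^{19\lambda^{-4}h\ell}\,.$$
Hence, with high probability, $A$ and $A'$ share at most $20\lambda^{-4}h\ell$ coordinates.

\emph{Step 5: Resampling.}
Draw $X$ as above, and then $\lambda^2$ patterns independently from the conditional distribution given $X$. Any two of them, together with $X$, are distributed as $(A,A',X)$. So there is an outcome in which the $X_j$ are distinct, all patterns are regular, and any two patterns share at most $20\lambda^{-4}h\ell$ coordinates. Together they contain at least $\lambda^2h\ell(1-2\lambda^{-5}-10\lambda^{-2})$ distinct coordinates.

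For each of the $\lambda^2h$ parts of these patterns, choose a word $y$ as in~\eqref{eq:witness}. Let $F$ consist of these words and the $X_j$, so that $|F|\le(\lambda^2+\lambda)h$. Each $y$ equals at most one $X_j$, so $F$ covers all entries of the corresponding part except at most $a\le\lambda^{-2}\ell$. In total, $F$ covers at least $\lambda^2h\ell(1-12\lambda^{-2})$ coordinates of $J$. For $\lambda\ge16$ this is at least $(\lambda^2+\lambda)h\ell/(1+2/\lambda)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
For the lower bound we may assume $q\ge k^2$. Take a uniformly random $m\times n$ generator matrix. For a fixed set of $k$ messages, each coordinate is covered by their encodings with probability at most $k^2/q$, independently of the other coordinates. The probability that at least $(1-\delta)n$ coordinates are covered is at most $2^n(k^2/q)^{(1-\delta)n}$. By translation, only the at most $q^{(k-1)m}$ sets containing the zero message need to be considered. A union bound gives the claim.

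For the upper bound, deleting $\lfloor\delta n\rfloor$ coordinates from a code with $d_k>\delta n$ leaves a $k$-hash code of the same dimension. So $R_k(q,\delta)\le(1-\delta)R_k(q)$, and it suffices to treat $\delta=0$. If $k<\lambda^9$, the claim follows from~\eqref{eq:classical}. Otherwise, let $h$ be the largest power of $\lambda$ not exceeding $k/\lambda^7$, and put
$$t=\max\big\{h/\lambda,\ \lceil h(1-2\log_qh)\rceil\big\}\,.$$
These parameters satisfy the hypotheses of Lemma~\ref{lem:cover}. Moreover, $h>k/\lambda^8$ and $t/h\le(1-2\log_qh)^++1/\lambda$.

Let $C$ be a $k$-hash code of large dimension $m$. Passing to a subcode of codimension less than $t$, we may assume that $m=at$. Apply Lemma~\ref{lem:cover} repeatedly to the coordinates not yet covered, until fewer than $(\lambda^5h+1)\ell$ remain. This uses at most $(1+2/\lambda)n/\ell$ words besides $0$. Cover the remaining coordinates in groups of at most $m-1$, each by a nonzero word vanishing on the group. As $\ell\le\lambda m$, this takes at most $2\lambda^6h\le2k/\lambda$ further words, including $0$.

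All coordinates are now covered, so more than $k$ words were used. Thus $k(1-2/\lambda)<(1+2/\lambda)n/\ell$, and
$$\frac{km}n<\frac{\lambda+2}{\lambda-2}\cdot\frac th\le(1-2\log_qh)^++\frac6\lambda\le(1-2\log_qk)^++16\log_q\lambda+\frac6\lambda\,.$$
Finally, $6/\lambda\le6\log_q2\le2\log_q\lambda$.
\end{IEEEproof}

\section{Related open problems}\label{sec:open}

Theorem~\ref{th:main} shows that, for $q\ge k^2$, the quantity $q^{(k-1)R_k(q)}$ equals $q/k^2$ up to a factor polylogarithmic in $q$. We have not been able to replace this factor by a constant. The constant $18$ is not optimized, and the theorem improves on~\eqref{eq:classical} only for $k>\lambda^9$, so its content is asymptotic. Our proof also uses linearity throughout, and we do not know whether~\eqref{eq:intro} holds for unrestricted codes.

For fixed $k$, it is natural to expect that $1/(k-1)-R_k(q)$ has order $1/\log q$ over all fields. Corollary~\ref{cor:olson} proves this only in bounded characteristic. For $k=3$ and prime $q\ge5$ we obtain no improvement on the bounds of~\cite{dd} for $R_3(q)$. In the ternary case, the rate is now known to lie between $0.1337$ and $0.2078$, and its exact value remains open.

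\end{document}
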